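# Schatten class composition operators on the Hardy space of Dirichlet series: arbitrary symbols of characteristic zero and the trace class threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayart and Kouroupis characterized the composition operators in the Schatten class $S_q(\mathcal H^2)$ by an integral of the mean counting function, for $q\ge2$ and symbols with bounded imaginary part. We prove that their criterion holds for every symbol of characteristic zero and every $q>1$, and that this range is optimal. For symbols with bounded imaginary part it holds for every $q>0$. At $q=1$ we obtain a different necessary and sufficient condition, again for all symbols of characteristic zero. For $q<1$ we show that membership depends on arithmetic properties of the range of the symbol.

## 1. Introduction

Let $\mathcal H^2$ be the space of Dirichlet series $\sum c_nn^{-s}$ with $(c_n)\in\ell^2$, and let $\mathbb C_\theta=\{\operatorname{Re}s>\theta\}$. The class $\mathfrak G_0$ of symbols of characteristic zero consists of the analytic maps $\varphi:\mathbb C_0\to\mathbb C_{1/2}$ given by a convergent Dirichlet series in some half-plane. For these symbols $C_\varphi f=f\circ\varphi$ is bounded on $\mathcal H^2$ [GH]. Brevig and Perfekt [BP21] introduced the mean counting function
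$$M_\varphi(w)=\lim_{\sigma\to0^+}\lim_{T\to\infty}\frac\pi T\sum_{\substack{\varphi(s)=w\\ |\operatorname{Im}s|<T,\ \operatorname{Re}s>\sigma}}\operatorname{Re}s,\qquad w\ne\varphi(+\infty).$$
The analogue of the Luecking–Zhu criterion [LZ] for $C_\varphi\in S_q$ is the finiteness of
$$I_q(\varphi)=\int_{\mathbb C_{1/2}}\frac{M_\varphi(w)^{q/2}}{(\operatorname{Re}w-\frac12)^{q/2+2}}\,dA(w).$$

### Previous results

Brevig and Perfekt [BP21] characterized compactness and membership in $S_2$. For other exponents, the best general results known to us are those of Bayart and Kouroupis [BK], whose exponent $2p$ is our $q$.

* If $\operatorname{Im}\varphi$ is bounded, then $I_q(\varphi)<\infty$ is necessary for $C_\varphi\in S_q$ when $q>0$, and sufficient when $q\ge2$.
* For arbitrary $\varphi\in\mathfrak G_0$, the condition is necessary when $q\ge4$. For $q>2$ they give a necessary condition and a sufficient condition that contain different powers of $1+|\operatorname{Im}w|$.
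* For even integers $q$, they give a criterion by a multiple integral involving $\zeta''$.

### New results

Write $\mathbb H=\mathbb C_0$ and $z=x+iy$. For almost every character $\chi\in\mathbb T^\infty$, the vertical limit $\varphi_\chi$ has a boundary value $\varphi^*(\chi)=\lim_{\sigma\to0^+}\varphi_\chi(\sigma)$ [BP20, BP21]. Let $\mu$ be the distribution of $\varphi^*-\frac12$ under Haar measure. It is a probability measure on $\overline{\mathbb H}$.

**Theorem A.** *Let $\varphi\in\mathfrak G_0$.*

*(a) For $1<q<\infty$, $C_\varphi\in S_q$ if and only if $I_q(\varphi)<\infty$.*

*(b) For every $q>0$, $I_q(\varphi)<\infty$ implies $C_\varphi\in S_q$.*

*(c) If $\mu\{|z|\ge T\}=O(T^{-\alpha})$ for some $\alpha\ge1$, the equivalence in (a) holds for all $q>2/(1+\alpha)$. If $\operatorname{Im}\varphi$ is bounded, it holds for all $q>0$.*

*(d) The range in (a) is optimal: there is a symbol with $C_\varphi\in S_q$ for all $q>0$ and $I_q(\varphi)=\infty$ for all $q\le1$.*

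To treat the endpoint, partition $\mathbb H$ into the Whitney squares
$$Q=\{2^j<x\le2^{j+1},\ k2^j\le y<(k+1)2^j\},\qquad j,k\in\mathbb Z,$$
with side $\ell_Q=2^j$ and centre $z_Q$. For a positive measure $\lambda$ on $\overline{\mathbb H}$ with $\lambda(i\mathbb R)=0$, put
$$\Lambda_q(\lambda)=\sum_Q\big(\lambda(Q)/\ell_Q\big)^{q/2}.$$
Put $\Lambda_q(\lambda)=\infty$ if $\lambda(i\mathbb R)>0$.

**Theorem B.** *Let $\varphi\in\mathfrak G_0$ and $d\nu=(2+|z|)^{-2x}d\mu$. For $1\le q<\infty$, $C_\varphi\in S_q$ if and only if $\Lambda_q(\nu)<\infty$. In particular, $C_\varphi$ is of trace class if and only if $\mu(i\mathbb R)=0$ and*
$$\sum_Q\Big(\frac1{\ell_Q}\int_Q(2+|z|)^{-2\operatorname{Re}z}\,d\mu(z)\Big)^{1/2}<\infty .$$

For $q<1$ we do not give a characterization valid for all symbols. We prove instead that no criterion of the Luecking–Zhu type exists.

**Theorem C.** *Let $0<q<1$, and let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing and unbounded. There are $\varphi,\tilde\varphi\in\mathfrak G_0$ and a Lebesgue measure preserving involution $\theta$ of $\mathbb R$, with $|\theta(t)-t|\le\omega(|t|)$, such that*
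$$M_{\tilde\varphi}(\sigma+i\theta(t))\asymp M_\varphi(\sigma+it)\quad\text{on }\mathbb C_{1/2}\setminus\{\varphi(+\infty)\},$$
*but $C_{\tilde\varphi}\in S_q$ and $C_\varphi\notin S_q$.*

Take $\omega(t)=t/2$. It follows that for $q<1$ no condition
$$\int_{\mathbb C_{1/2}}\Phi\big(M_\varphi(w),\operatorname{Re}w,1+|\operatorname{Im}w|\big)\,dA(w)<\infty$$
characterizes $S_q$. Here $\Phi\ge0$ is any Borel function that changes by at most a constant factor when its first or third argument is multiplied by a number in $[\frac12,2]$.

Our main tool, Proposition 3.1, identifies $C_\varphi$ with a Carleson embedding of $H^2(\mathbb H)$, up to an error with singular values $O(\log n/n)$. The idea of comparing Dirichlet series with Laplace transforms through the intervals $[\log n,\log(n+1))$ appears in [OS] and [S]. Related comparisons were made for Helson matrices in [MP] and for special composition operators in [QS]. Here we make the comparison on the whole half-plane, and control the error by the weak-$L^1$ estimate that every symbol satisfies.

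## 2. Preliminaries

Fix $\varphi\in\mathfrak G_0$. Put $a=\varphi(+\infty)-\frac12\in\mathbb H$ and $M(z)=M_\varphi(\frac12+z)$. Implied constants may depend on the symbol and on fixed exponents.

We use the following results of [BP20, BP21], also recalled in [BK]. If $f$ is a Dirichlet polynomial and $F(z)=f(\frac12+z)$, then
$$\|C_\varphi f\|^2=\int|F|^2d\mu=|F(a)|^2+\frac2\pi\int_{\mathbb H}|F'|^2M\,dA.\tag{2.1}$$
Moreover $M(z)\le\log|(z+\bar a)/(z-a)|$, and $M$ satisfies the area submean inequality on discs in $\mathbb H\setminus\{a\}$.

We write $s_n(A)$ for singular values and $\|A\|_q$ for the Schatten (quasi-)norm. For $0<q\le1$ we have the standard inequalities
$$\Big\|\sum_jA_j\Big\|_q^q\le\sum_j\|A_j\|_q^q,\qquad \|A\|_q\le(\operatorname{rank}A)^{1/q-1/2}\|A\|_2.\tag{2.2}$$

Let $\mathcal Lg(z)=\int_0^\infty g(\xi)e^{-z\xi}d\xi$. For a finite positive measure $\lambda$ on $\overline{\mathbb H}$, define
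$$D_\lambda:\ell^2\to L^2(\lambda),\quad D_\lambda c=\sum_nc_nn^{-1/2-z},\qquad\quad L_\lambda:L^2(0,\infty)\to L^2(\lambda),\quad L_\lambda g=\mathcal Lg.$$
These operators are first defined on compactly supported elements, and extended by continuity when possible. By (2.1), $D_\mu$ is bounded and has the same singular values as $C_\varphi$.

**Luecking's theorem** [L]. *Let $q>0$.*

*(L1) $L_\lambda\in S_q$ if and only if $\Lambda_q(\lambda)<\infty$.*

*(L2) For a locally finite measure $\lambda$ on $\mathbb H$, the map $g\mapsto(\mathcal Lg)'$ from $L^2(0,\infty)$ to $L^2(\lambda)$ is in $S_q$ if and only if $\sum_Q(\lambda(Q)/\ell_Q^3)^{q/2}<\infty$.*

Luecking works in the disc, and the translation is as follows. Up to constants, $\mathcal L$ and $g\mapsto(\mathcal Lg)'$ are unitary maps onto $H^2(\mathbb H)$ and onto the Bergman space with weight $x\,dA$. The Cayley transform carries these to the corresponding spaces on the disc. In both cases the condition is $\sum_Q(\int_Qk(z,z)\,d\lambda)^{q/2}<\infty$, where $k$ is the reproducing kernel. This condition is conformally invariant, and each cell of either dyadic partition meets boundedly many cells of the other.

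Finally, if $\lambda(i\mathbb R)>0$, then $L_\lambda$ is not compact. Indeed, the right translates of $e^{-\xi}\mathbf 1_{(0,1)}$ tend weakly to zero, while their Laplace transforms all have the same nonvanishing modulus on $i\mathbb R$.

**Lemma 2.1.** *For $\xi>0$, $\eta\ge0$, $\zeta\in\mathbb H$ and $T>0$,*
$$\int e^{-\xi z-\eta\bar z}d\mu=e^{-\xi a-\eta\bar a}+\frac{2\xi\eta}\pi\int_{\mathbb H}e^{-\xi z-\eta\bar z}M\,dA,\tag{2.3}$$
$$\int\frac{d\mu(z)}{z+\zeta}=\frac1{a+\zeta},\tag{2.4}$$
$$\mu\{|z|\ge T\}\le2|a|/T.\tag{2.5}$$
*If $\operatorname{Im}\varphi$ is bounded, then $\mu\{|z|\ge T\}$ decays exponentially.*

*Proof.* Polarizing (2.1) gives (2.3) for $(\xi,\eta)=(\log n,\log k)$. For $c>0$, apply this to the symbol $\frac12+c(\varphi-\frac12)$. Its measure is the dilate of $\mu$ by $c$, and its counting function is $M(z/c)$. We obtain (2.3) for the dense set of pairs $(c\log n,c\log k)$. The case $n=k=2$ shows that $\int e^{-\xi x}M\,dA<\infty$ for all $\xi>0$. Dominated convergence now gives (2.3) in general.

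To get (2.4), take $\eta=0$, multiply by $e^{-\xi\zeta}$ and integrate in $\xi$. Next, the function
$$\operatorname{Re}\frac z{z+T}=\frac{|z|^2+Tx}{|z|^2+2Tx+T^2}$$
is nonnegative on $\overline{\mathbb H}$ and at least $\frac12$ for $|z|\ge T$. By (2.4) its integral is $\operatorname{Re}\frac a{a+T}\le|a|/T$. This proves (2.5), which is Kolmogorov's classical inequality.

If $|\operatorname{Im}\varphi|<b$, then $\frac12+\exp((\varphi-\frac12)/b)\in\mathfrak G_0$. Applying (2.5) to this symbol gives $\mu\{x\ge T\}\lesssim e^{-T/b}$. Since $\mu$ is carried by $\{|y|\le b\}$, the last assertion follows. ∎

**Lemma 2.2.** *For every $q>0$,*
$$I_q(\varphi)<\infty\iff L_\mu\in S_q\iff\Lambda_q(\mu)<\infty.$$

*Proof.* The second equivalence is (L1). For the first we follow [LZ]. Put $p=q/2$. For $g\in C_c(0,\infty)$, integrating (2.3) against $g(\xi)\overline{g(\eta)}$ gives
$$\|L_\mu g\|^2=|\mathcal Lg(a)|^2+\frac2\pi\int|(\mathcal Lg)'|^2M\,dA.$$
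The first term is a bounded form of rank one. By (L2), $L_\mu\in S_q$ if and only if
$$\sum_Q\Big(\ell_Q^{-3}\int_QM\,dA\Big)^p<\infty.\tag{2.6}$$

Let $\Delta$ be a disc with centre $z_0$, radius $\rho$ and closure in $\mathbb H\setminus\{a\}$. Then
$$M(z_0)^p\le C_p\,\rho^{-2}\int_\Delta M^p\,dA.\tag{2.7}$$
For $p\ge1$ this follows from Hölder's inequality. For $p<1$ it is the Hardy–Littlewood lemma, whose proof we recall. Let $d(z)=\operatorname{dist}(z,\partial\Delta)$ and $\Sigma=\sup_\Delta d^{2/p}M<\infty$. Apply the submean inequality on the disc of centre $z$ and radius $d(z)/2$, and write $M=M^{1-p}M^p$. This gives $\Sigma\le C_p\Sigma^{1-p}\int_\Delta M^p\,dA$, and hence (2.7).

Let $Q^*$ be the closed $\ell_Q/4$-neighbourhood of $Q$. Each $Q^*$ meets boundedly many squares, all of comparable size, and each square meets boundedly many $Q^*$. The finitely many squares with $a\in Q^*$ contribute a finite amount to both $I_q(\varphi)$ and (2.6), since $M$ has at most a logarithmic singularity. By (2.7), used with the exponents $p$ and $1$, both conditions are therefore equivalent to
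$$\sum_{Q:\,a\notin Q^*}\big(\ell_Q^{-1}\sup_QM\big)^p<\infty.\qquad∎$$

## 3. Transference and the proof of Theorem A

**Proposition 3.1.** *Suppose that $\mu\{|z|\ge T\}\lesssim T^{-\alpha}$, where $\alpha\ge1$. There is a bounded surjection $W:L^2(0,\infty)\to\ell^2$, depending only on $\alpha$, such that $K=L_\mu-D_\mu W$ is compact and*
$$s_n(K)\lesssim\Big(\frac{\log n}n\Big)^{(1+\alpha)/2},\qquad n\ge2.$$

*Proof.* Fix an integer $m>\alpha/2$. For $h>0$,
$$\int\min(1,h|z|)^{2m}d\mu=\int_0^12mu^{2m-1}\mu\{|z|>u/h\}\,du\lesssim h^\alpha.\tag{3.1}$$
For $z\in\overline{\mathbb H}$ and an interval $J\subset[0,\infty)$ of length $h$, there is a polynomial $P_{z,J}$ of degree less than $m$ with
$$|e^{-z\xi}-P_{z,J}(\xi)|\le\min(1,h|z|)^m,\qquad\xi\in J.\tag{3.2}$$
Take the Taylor polynomial at the left endpoint if $h|z|\le1$, and zero otherwise.

*Construction of $W$.* Partition $[0,\infty)$ into the intervals
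$$J_j=[\log(mj-m+1),\log(mj+1)),\qquad j\ge1.$$
The interval $J_j$ has length $\asymp1/j$. It contains exactly $m$ of the nodes $\log n$, at mutual distances $\asymp1/j$. Let $\Pi_j$ be Lagrange interpolation at these nodes. Let $e_n$ be the Lagrange basis polynomial of the node $\log n$, extended by zero outside its interval. The functions $e_n$ are uniformly bounded, so the operators $\Pi_j$ are uniformly bounded in the supremum norm.

For polynomials $P$ of degree less than $m$ we have, uniformly in $j$,
$$\frac1{|J_j|}\int_{J_j}|P|^2\asymp\sup_{J_j}|P|^2\asymp\sum_{\log n\in J_j}|P(\log n)|^2.$$
Hence $\|\sum c_n\sqrt n\,e_n\|_{L^2}\asymp\|c\|_{\ell^2}$. By duality, the operator
$$Wg=\Big(\sqrt n\int ge_n\Big)_{n\ge1}$$
is bounded and onto.

*The error.* The operator $K$ has integral kernel
$$\mathcal K(z,\xi)=e^{-z\xi}-\Pi_j[e^{-z\,\cdot}](\xi),\qquad\xi\in J_j.$$
Since $\Pi_j$ reproduces $P_{z,J_j}$, (3.2) gives $|\mathcal K(z,\xi)|\lesssim\min(1,|z|/j)^m$ on $J_j$.

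Let $N\ge2$ and $X=\log(mN+1)$. By (3.1),
$$\|K\mathbf 1_{[X,\infty)}\|_2^2\lesssim\sum_{j>N}j^{-1-\alpha}\lesssim N^{-\alpha}.$$
The operator $D_\mu W\mathbf 1_{[0,X)}$ has rank at most $mN$. To approximate $L_\mu\mathbf 1_{[0,X)}$, divide $[0,X)$ into $N$ equal intervals $J$ and replace $e^{-z\xi}$ by $P_{z,J}(\xi)$ on each. The resulting operator has rank at most $mN$. By (3.1) and (3.2), the squared Hilbert–Schmidt norm of the error is $\lesssim X(X/N)^\alpha$.

Thus $K$ is the sum of an operator of rank at most $2mN$ and an operator $E$ with $\|E\|_2^2\lesssim N^{-\alpha}(\log N)^{1+\alpha}$. Therefore
$$s_{(2m+1)N}(K)\le s_N(E)\le N^{-1/2}\|E\|_2\lesssim(\log N/N)^{(1+\alpha)/2}.\qquad∎$$

We also need an estimate on a single square. For real $N\ge1$, define $D_{Q,N}:\ell^2\to L^2(\mu)$ by
$$D_{Q,N}c=\mathbf 1_Q\sum_{n\ge N}c_nn^{-1/2-z}.$$

**Lemma 3.2.** *For $0<q\le1$,*
$$\|D_{Q,N}\|_q\le C_q\Big((1+\ell_Q^{-1})\int_QN^{-2x}d\mu\Big)^{1/2}.$$

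*Proof.* Put $G_c(z)=N^z\sum_{n\ge N}c_nn^{-1/2-z}$. By Cauchy–Schwarz,
$$|G_c(z)|^2\le\|c\|^2N^{2x}\sum_{n\ge N}n^{-1-2x}\le\Big(1+\frac1{2x}\Big)\|c\|^2.$$
On the disc $|z-z_Q|\le\ell_Q$ we have $x\ge\ell_Q/2$. By Cauchy's estimates,
$$G_c(z)=\sum_{r\ge0}b_r(c)\Big(\frac{z-z_Q}{\ell_Q}\Big)^r,$$
where the functionals $b_r$ have norm at most $(1+\ell_Q^{-1})^{1/2}$. On $Q$ we have $|z-z_Q|/\ell_Q\le2^{-1/2}$. Multiplying by $\mathbf 1_QN^{-z}$ expresses $D_{Q,N}$ as a sum of rank one operators with geometrically decreasing bounds on their norms. Now apply (2.2). ∎

**Proof of Theorem A.**

*Parts (a) and (c).* By Proposition 3.1, $K\in S_q$ for $q>2/(1+\alpha)$. Let $V$ be a bounded right inverse of $W$. Then
$$L_\mu=D_\mu W+K,\qquad D_\mu=(L_\mu-K)V.$$
So for these $q$, $D_\mu\in S_q$ if and only if $L_\mu\in S_q$. By Lemma 2.2 this is equivalent to $I_q(\varphi)<\infty$. By Lemma 2.1 we may always take $\alpha=1$, and we may take any $\alpha$ if $\operatorname{Im}\varphi$ is bounded.

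*Part (b).* We may assume $q\le1$. By Lemma 2.2, $\Lambda_q(\mu)<\infty$, and in particular $\mu(i\mathbb R)=0$. Hence $D_\mu$ differs from $\sum_QD_{Q,2}$ by an operator of rank one. Since $(1+\ell^{-1})4^{-\ell}\lesssim\ell^{-1}$, Lemma 3.2 gives $\sum_Q\|D_{Q,2}\|_q^q\lesssim\Lambda_q(\mu)$. By (2.2), $D_\mu\in S_q$.

*Part (d).* Take
$$\varphi=\tfrac12+u+\log(e+u),\qquad u(s)=\frac{1-2^{-s}}{1+2^{-s}}.$$
Then $\varphi\in\mathfrak G_0$, and $\mu$ is the image of $dt/(\pi(1+t^2))$ under
$$z(t)=\tfrac12\log(e^2+t^2)+i\big(t+\arctan(t/e)\big).$$
Let $q\le1$. The part of $\mu$ in $\{x>1/q\}$ gives an operator whose $n$-th column has norm at most $n^{-1/2-1/q}$. This operator is in $S_q$ by (2.2). The rest of $\mu$ is carried by finitely many squares, to which Lemma 3.2 applies with $N=1$. Thus $C_\varphi\in S_q$ for all $q>0$.

Let $Q(t)$ be the square containing $z(t)$. For large $t$ we have $\ell_{Q(t)}\asymp\log t$ and $\mu(Q(t))\lesssim t^{-2}\log t$. Consequently
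$$\Lambda_1(\mu)=\int_{\mathbb R}\big(\ell_{Q(t)}\,\mu(Q(t))\big)^{-1/2}\frac{dt}{\pi(1+t^2)}\gtrsim\int_{t_0}^\infty\frac{dt}{t\log t}=\infty.$$
Hence $\Lambda_q(\mu)=\infty$ for all $q\le1$, and Lemma 2.2 gives $I_q(\varphi)=\infty$. ∎

As an application we strengthen the theorem of [BK] on angular sectors, in which the range of exponents depends on the aperture.

**Corollary 3.3.** *If $\varphi\in\mathfrak G_0$ and $|\arg(\varphi-\frac12)|<\pi/(2\gamma)$ for some $\gamma>1$, then $C_\varphi\in S_q$ for every $q>0$.*

*Proof.* Applying (2.5) to the symbol $\frac12+(\varphi-\frac12)^{-\gamma}$ gives $\mu\{|z|\le r\}\lesssim r^\gamma$. Boundedly many squares of each side $\ell$ meet the closed sector, and $|z|\asymp\ell$ on them. Hence
$$\Lambda_q(\mu)\lesssim\sum_{j\in\mathbb Z}\min(2^{j(\gamma-1)},2^{-j})^{q/2}<\infty.$$
Apply Lemma 2.2 and Theorem A(b). ∎

## 4. Proof of Theorem B

For $k\ge1$, let $\mathcal Q_k$ be the family of squares with $2^k\le2+|z_Q|<2^{k+1}$, and let $\Gamma_k$ be their union. Since $|z-z_Q|\le|z_Q|/2$ on $Q$, we have
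$$2^{k-1}\le2+|z|\le2^{k+2}\quad\text{on }\Gamma_k.$$
By (2.5), $\mu(\Gamma_k)\lesssim2^{-k}$. The family $\mathcal Q_k$ contains $O(2^k/\ell)$ squares of side $\ell$.

### The case $q>1$

On squares $Q\in\mathcal Q_k$ with $\ell_Q\le1/k$, the measures $\mu$ and $\nu$ are uniformly comparable. There are $O(k2^k)$ other squares in $\mathcal Q_k$. For $1<q\le2$, Hölder's inequality bounds their contribution to $\Lambda_q(\mu)$ by a constant times
$$(k2^k)^{1-q/2}(k2^{-k})^{q/2}=k2^{k(1-q)}.$$
Their total contribution is thus finite for $1<q\le2$, and hence for all $q>1$. So $\Lambda_q(\nu)<\infty$ if and only if $\Lambda_q(\mu)<\infty$. Lemma 2.2 and Theorem A(a) finish this case.

### The case $q=1$

Put $N_k^\pm=2^{k\pm\sqrt k}$. Call $Q\in\mathcal Q_k$ *small* if $\ell_Q\le k^{-1/2}$, and *large* otherwise. Let $E_k$ be the union of the small squares in $\mathcal Q_k$. Since $x\le2/\sqrt k$ on $E_k$,
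$$(N_k^-)^{-2x}\asymp(2+|z|)^{-2x}\asymp(N_k^+)^{-2x}\quad\text{on }E_k,\tag{4.1}$$
uniformly in $k$.

There are $O(\sqrt k\,2^k)$ large squares in $\mathcal Q_k$. By Cauchy–Schwarz,
$$\sum_{Q\in\mathcal Q_k\text{ large}}\big((1+\ell_Q^{-1})\mu(Q)\big)^{1/2}\lesssim\sqrt k.$$
On these squares both $(N_k^-)^{-x}$ and $(2+|z|)^{-x}$ are at most $2^{1-\sqrt k}$. The series $\sum\sqrt k\,2^{-\sqrt k}$ converges. Using Lemma 3.2, we conclude that for every symbol
$$\sum_k\sum_{Q\in\mathcal Q_k\text{ large}}\Big(\|D_{Q,N_k^-}\|_1+\big(\nu(Q)/\ell_Q\big)^{1/2}\Big)<\infty.\tag{4.2}$$

**Sufficiency.** Suppose $\Lambda_1(\nu)<\infty$. Then $\mu(i\mathbb R)=0$, so
$$D_\mu=\sum_k\Big(B_k+\sum_{Q\in\mathcal Q_k}D_{Q,N_k^-}\Big),\qquad B_kc=\mathbf 1_{\Gamma_k}\sum_{n<N_k^-}c_nn^{-1/2-z}.$$
Summing the norms of the columns gives
$$\|B_k\|_1\le\mu(\Gamma_k)^{1/2}\sum_{n<N_k^-}n^{-1/2}\lesssim2^{-\sqrt k/2},$$
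which is summable. For small squares, Lemma 3.2 and (4.1) give $\|D_{Q,N_k^-}\|_1\lesssim(\nu(Q)/\ell_Q)^{1/2}$. The large squares are covered by (4.2). Hence $D_\mu\in S_1$.

**Necessity.** Suppose $D_\mu\in S_1$. The case $q=2$ shows that $\mu(i\mathbb R)=0$. We use the decomposition $L_\mu=D_\mu W+K$ constructed in Proposition 3.1, with $\alpha=m=1$. That proposition does not put $K$ in $S_1$, so we first localize in both $z$ and $\xi$.

The bounded analytic functions
$$\beta_k(z)=\frac{2^k(1+z)}{(2^k+1+z)^2}$$
satisfy $|\beta_k(z)|\asymp\min(2^{-k}|1+z|,\,2^k/|1+z|)$ on $\overline{\mathbb H}$. Thus $|\beta_k|\asymp1$ on $\Gamma_k$, and $\sum_k|\beta_k|^2$ is bounded on $i\mathbb R$. By the Paley–Wiener theorem, the formula
$$\mathcal L(U_kg)(z)=(N_k^+)^{-z}\beta_k(z)\,\mathcal Lg(z)$$
defines an operator $U_k$ on $L^2(0,\infty)$, and $U_kg$ is supported in $[\log N_k^+,\infty)$. By Plancherel's theorem and Cauchy–Schwarz, the operator
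$$U:\bigoplus_kL^2(0,\infty)\to L^2(0,\infty),\qquad U\big((g_k)_k\big)=\sum_kU_kg_k,$$
is bounded.

Let $P_k$ be multiplication by $\mathbf 1_{E_k}$ on $L^2(\mu)$. These projections are mutually orthogonal, so the operators $P_kD_\mu WU_k$ are diagonal blocks of $D_\mu WU\in S_1$. Therefore
$$\sum_k\|P_kD_\mu WU_k\|_1\le\|D_\mu WU\|_1<\infty.\tag{4.3}$$

On $J_j=[\log j,\log(j+1))$ the kernel of $K$ is
$$e^{-z\xi}-j^{-z}=\sum_{r\ge1}\frac{j^{-z}(-z)^r}{r!}\,(\xi-\log j)^r.$$
If $J_j$ meets $[\log N_k^+,\infty)$, then $j\ge N_k^+/2\ge2^k$. Each term of the series is a kernel of rank one, so for these $j$
$$\|P_kK\mathbf 1_{J_j}\|_1\le\mu(\Gamma_k)^{1/2}j^{-1/2}\sum_{r\ge1}\frac{(2^{k+2}/j)^r}{r!}\lesssim2^{k/2}j^{-3/2}.$$
Summing over these $j$ gives $\|P_kKU_k\|_1\lesssim2^{-\sqrt k/2}$. Together with (4.3), this yields
$$\sum_k\|P_kL_\mu U_k\|_1<\infty.$$

By (4.1) and the estimate $|\beta_k|\asymp1$ on $E_k$,
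$$\|P_kL_\mu U_kg\|^2\asymp\int_{E_k}|\mathcal Lg|^2d\nu,$$
uniformly in $k$ and $g$. By the min–max principle, $\sum_k\|L_{\nu|E_k}\|_1<\infty$. Hence $L_{\nu|E}\in S_1$ for $E=\bigcup_kE_k$. By (L1), the small squares contribute a finite amount to $\Lambda_1(\nu)$. By (4.2), so do the large ones. ∎

## 5. Proof of Theorem C

Fix $0<q<1$ and $0<\delta<1/q-1$. Put
$$B=1/q,\qquad\kappa=1/q-\delta>1,\qquad Z=\{\delta\le x\le B,\ |y|\le1\}.$$
For a positive integer $R$, write $T=R^\kappa$. In this section implied constants depend only on $q$ and $\delta$.

The symbols will map onto half-planes with congruent rectangular teeth attached. The next two lemmas show that the contribution of $R$ teeth depends on the arithmetic of their heights.

**Lemma 5.1.** *For all large $R$ there is a set $\mathcal A\subset[T,2T]$ of $R$ points, at mutual distances at least $T/(2R)$, with the following property. If $\lambda$ is arc length on $\bigcup_{t\in\mathcal A}\{\delta+iy:|y-t|\le\frac12\}$, then $\|D_\lambda\|_q\gtrsim T$.*

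*Proof.* Let $H=T/(2R)$. Choose $t_1,\dots,t_R$ independently, with $t_j$ uniform in $[T+(2j-2)H,\,T+(2j-1)H]$. Put
$$A=(n^{-it_j})_{1\le j\le R,\ R<n\le2R},\qquad F(v)=\sum_{R<n\le2R}n^{-iv}.$$
Expanding the square and using $\kappa>1$ gives
$$\int_{-T}^T|F|^2\le2TR+\sum_{n\ne n'}\frac2{|\log(n/n')|}\lesssim TR+R^2\log R\lesssim TR.$$
Hence
$$\mathbb E\|A\|_4^4=\mathbb E\sum_{j,l}|F(t_j-t_l)|^2\le R^3+H^{-2}T\int_{-T}^T|F|^2\lesssim R^3.$$
Fix a choice $\mathcal A=\{t_j\}$ with $\|A\|_4^4\lesssim R^3$.

Define $X:\mathbb C^R\to L^2(\lambda)$ by $Xc=\sum_{R<n\le2R}c_nn^{-iy}$. With $V_v=\operatorname{diag}(n^{-iv})$ we have
$$X^*X=\int_{-1/2}^{1/2}V_v^*A^*AV_v\,dv.$$
So $\|X\|_2^2=R^2$ and $\|X\|_4^4\lesssim R^3$. Since $X$ has rank at most $R$, the singular values with $s_n(X)^2\ge R/2$ contribute at least $R^2/2$ to $\|X\|_2^2$. By Cauchy–Schwarz there are $\gtrsim R$ of them. Thus $\|X\|_q\gtrsim R^{1/q+1/2}$, and
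$$\|D_\lambda\|_q\ge(2R)^{-1/2-\delta}\|X\|_q\gtrsim R^\kappa=T.\qquad∎$$

**Lemma 5.2.** *For each $\varepsilon>0$ there is a relatively dense set $G\subset\mathbb R$ such that the following holds for all large $R$. Let $\mathcal A\subset G$ consist of $R$ points at mutual distances greater than $2$. Let $\lambda$ be carried by $\bigcup_{t\in\mathcal A}(Z+it)$, with $\lambda(Z+it)\le1$ for each $t\in\mathcal A$. Then $\|D_\lambda\|_q\le\varepsilon T$.*

*Proof.* For $N=1,2,4,\dots$, let $A_N=(n^{-it})_{t\in\mathcal A,\ N\le n<2N}$. For $z=it+\zeta$ with $\zeta\in Z$,
$$n^{-1/2-z}=\sum_{r\ge0}\frac{N^{-\zeta}(-\zeta)^r}{r!}\cdot n^{-it}\cdot n^{-1/2}\Big(\log\frac nN\Big)^r.$$
So the block of $D_\lambda$ with columns $N\le n<2N$ has the form $\sum_rX_rA_NY_r$. Here $X_r:\ell^2(\mathcal A)\to L^2(\lambda)$ has norm at most $N^{-\delta}(B+1)^r/r!$, and $Y_r$ is diagonal with norm at most $N^{-1/2}$. By (2.2),
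$$T^{-q}\|D_\lambda\|_q^q\lesssim\sum_Nb_N^q,\qquad b_N=T^{-1}N^{-1/2-\delta}\|A_N\|_q.\tag{5.1}$$
Also by (2.2), $\|A_N\|_q\le\min(N,R)^{1/q-1/2}(RN)^{1/2}$. This says that
$$b_N\le\min\big((N/R)^{\kappa-1/2},\,(R/N)^\delta\big).\tag{5.2}$$

We now improve this bound by choosing $G$. Let $0<\eta<1$. Since $\sum1/p$ diverges, there is a finite set $\mathcal P$ of primes greater than $2/\eta$ with $\prod_{p\in\mathcal P}(1-1/p)<\eta$. The Bohr set
$$G=\{t:|p^{-it}-1|\le\eta\text{ for all }p\in\mathcal P\}$$
is relatively dense.

For $N\ge N_0(\eta)$, at most $\eta N$ integers in $[N,2N)$ have no prime factor in $\mathcal P$. Write each of the other integers as $n=pn'$ with $p\in\mathcal P$, so that $n'<\eta N$. Replace the column $(n^{-it})_t$ of $A_N$ by $((n')^{-it})_t$. The new matrix has unimodular entries and rank at most $2\eta N$. Its entries differ from those of $A_N$ by at most $\eta$. Applying (2.2) to the new matrix and to the difference gives
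$$b_N\lesssim(\eta^{1/q-1/2}+\eta)(N/R)^{\kappa-1/2},\qquad N\ge N_0(\eta).\tag{5.3}$$

By (5.2), the terms of (5.1) with $N/R\notin[1/J,J]$ have arbitrarily small sum when $J$ is large, uniformly in $R$ and $\mathcal A$. Fix such a $J$. By (5.3), the remaining terms have arbitrarily small sum when $\eta$ is small and $R\ge JN_0(\eta)$. ∎

### Construction of the symbols

Let $G_k$ be given by Lemma 5.2 with $\varepsilon=2^{-k}$. Choose $d_k$ so that $G_k$ meets every interval of length $d_k$. Choose $R_k$ so large that both lemmas apply and that $T_k=R_k^\kappa$ satisfies
$$T_1\ge100,\qquad T_{k+1}\ge4T_k,\qquad\frac{T_k}{2R_k}\ge d_k+20,\qquad\omega(T_k/2)\ge d_k+10.$$
Let $\mathcal A_k\subset[T_k,2T_k]$ be given by Lemma 5.1. For each $t\in\mathcal A_k$, choose
$$\tilde t\in G_k\cap[t+10,\,t+10+d_k],$$
and let $\tilde{\mathcal A}_k$ be the set of these points. All the points $t$ and $\tilde t$ are at mutual distances at least $10$.

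Let $\theta$ exchange each interval $[t-2,t+2]$ with $[\tilde t-2,\tilde t+2]$ by translation, and fix all other points. It is a measure preserving involution with $|\theta(y)-y|\le\omega(|y|)$ and $|\theta(y)|\asymp|y|$.

For a $10$-separated set $\mathcal T\subset\mathbb R$, consider the simply connected domain
$$\Omega(\mathcal T)=\{x>B\}\cup\bigcup_{t\in\mathcal T}\{x>\delta,\ |y-t|<1\}.$$
Let $\Psi$ and $\tilde\Psi$ be Riemann maps of the unit disc onto $\Omega(\bigcup_k\mathcal A_k)$ and $\Omega(\bigcup_k\tilde{\mathcal A}_k)$, both sending $0$ to $a=B+1$. Put
$$\varphi(s)=\tfrac12+\Psi(2^{-s}),\qquad\tilde\varphi(s)=\tfrac12+\tilde\Psi(2^{-s}).$$
Both symbols lie in $\mathfrak G_0$. Their measures $\mu,\tilde\mu$ are the harmonic measures of the two domains at $a$. By the periodicity of $2^{-s}$, we have $M=\log(1/|\Psi^{-1}|)$ on the first domain. Thus $M$ is its Green function with pole at $a$, extended by zero. The same holds for $\tilde M$ and the second domain.

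### The operator $C_{\tilde\varphi}$ is in $S_q$

Taking real parts in (2.4) with $\zeta=1-i\tilde t$ gives $\tilde\mu(Z+i\tilde t)\lesssim T_k^{-2}$ for $\tilde t\in\tilde{\mathcal A}_k$. Let $\tilde\mu_k$ be the restriction of $\tilde\mu$ to the union of these $R_k$ rectangles. Lemma 5.2, applied to a constant multiple of $T_k^2\tilde\mu_k$, gives $\|D_{\tilde\mu_k}\|_q\lesssim2^{-k}$.

The rest of $\tilde\mu$ is carried by the line $x=B$. It gives an operator whose $n$-th column has norm at most $n^{-1/2-1/q}$. By (2.2), $D_{\tilde\mu}\in S_q$.

### The operator $C_\varphi$ is not in $S_q$

Let $E$ be a Borel subset of $\{\delta+iy:|y|\le\frac12\}$, and let $h_E(z)$ be its harmonic measure in $\Omega(\{0\})$. For $t\in\mathcal A_k$,
$$\mu(E+it)\ge h_E(a-it)\gtrsim t^{-2}h_E(a)\gtrsim T_k^{-2}|E|.$$
The first inequality is monotonicity in the domain. The second is Harnack's inequality in the half-plane $\{x>B\}$. The third holds because, by reflection, the conformal map of $\Omega(\{0\})$ onto the disc extends conformally across the open left edge of the tooth.

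Let $P_k$ now denote multiplication by the indicator of $\bigcup_{t\in\mathcal A_k}(Z+it)$. By Lemma 5.1, $\|P_kD_\mu\|_q\gtrsim1$ for all $k$.

Suppose that $D_\mu\in S_q$. Since $P_k\to0$ strongly and $D_\mu$ is compact, $\|P_kD_\mu\|\to0$. Also $s_n(P_kD_\mu)\le s_n(D_\mu)$. Dominated convergence gives $\|P_kD_\mu\|_q\to0$, a contradiction.

### Comparison of the counting functions

It remains to prove
$$\tilde M(x+i\theta(y))\asymp M(x+iy).\tag{5.4}$$
For $x>B$, both $M$ and $\tilde M$ lie between the Green functions of $\{x>B\}$ and of $\mathbb H$ with pole at $a$. These are
$$\frac12\log\Big(1+\frac{4(x-B)}{|z-a|^2}\Big)\qquad\text{and}\qquad\frac12\log\Big(1+\frac{4ax}{|z-a|^2}\Big).$$
For $x\ge B+\frac14$ they are comparable, and they change by a bounded factor when $y$ is replaced by $\theta(y)$. This proves (5.4) for $x\ge B+\frac14$.

For smaller $x$ we use the boundary Harnack principle (see [W]) in the following form. Let $D$ be a bounded Lipschitz domain, $O$ an open set, and $F\subset O$ compact. If $v,\tilde v$ are positive harmonic functions on $D$ that vanish continuously on $O\cap\partial D$, then
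$$\sup_{F\cap D}v/\tilde v\le C(D,O,F)\inf_{F\cap D}v/\tilde v.$$

Let $y_0$ be either one of the points $t,\tilde t$, or a point outside all the exchanged intervals. Put $\rho=2$ in the first case and $\rho=0$ in the second. Consider
$$v(z)=M(z+iy_0),\qquad\tilde v(z)=\tilde M(z+i\theta(y_0))$$
on the rectangle $O=\{0<x<B+\frac12,\ |y|<\rho+1\}$.

The two translated domains meet $O$ in the same polygon $D$: both have a tooth centred at height $0$ if $y_0=t$, and neither has a tooth in $O$ otherwise. Only three polygons occur. The functions $v,\tilde v$ are positive and harmonic on $D$, continuous on $O$, and zero on $O\setminus D$. We have already shown that they are uniformly comparable at the point $B+\frac14$.

The boundary Harnack principle with $F=\{\delta\le x\le B+\frac14,\ |y|\le\rho\}$ now gives $v\asymp\tilde v$ on $F$, uniformly in $y_0$. This proves (5.4) for $\delta\le x\le B+\frac14$. Both sides of (5.4) vanish for $x<\delta$. Theorem C follows. ∎
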